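# Self-similar solutions of the Riemann problem for the quasineutral Vlasov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Riemann problem for the one-dimensional quasineutral Vlasov equation for every small jump from a Penrose stable state. The solution is self-similar, has no shock, and is unique among self-similar solutions with small electric field. We also construct, with no smallness or stability assumption, a self-similar expansion of warm ions into vacuum.

## 1. Introduction

### 1.1. The Riemann problem for a collisionless plasma

On scales much larger than the Debye length, the ion distribution $f(t,x,v)\ge0$ and the potential $\phi(t,x)$ of a collisionless plasma satisfy
$$\partial_tf+v\partial_xf-\partial_x\phi\,\partial_vf=0,\qquad \int_{\mathbb R}f\,dv=n(\phi),\qquad x,v\in\mathbb R. \tag{1.1}$$
The electron density $n$ is a smooth function on an open interval, with $n'>0$. The choice $n(\phi)=e^\phi$ gives the kinetic isothermal Euler system. The choice $n(\phi)=\phi$ gives the Vlasov–Dirac–Benney equation, a kinetic form of Benney's long wave equations [21].

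The force in (1.1) is as singular as the gradient of the density, so the Cauchy problem is delicate. It is locally solvable for analytic data [13], for smooth one-bump data [3], and for Sobolev data satisfying a Penrose condition [12]. It is ill-posed near unstable profiles [2, 11]. See [4] for recent progress on the related model with a fixed background.

Equation (1.1) is invariant under $(t,x)\mapsto(\lambda t,\lambda x)$, and so are the Riemann data
$$f(0,x,v)=f_-(v)\ \text{ for }x<0,\qquad f(0,x,v)=f_+(v)\ \text{ for }x>0.$$
These data lie outside the theories above. Gurevich, Pariiskaya and Pitaevskii posed this problem in the 1960s and computed self-similar solutions numerically, first for the expansion into vacuum [8] and then for a jump between two plasmas [9]; see also [1, 10]. The linearized problem can be solved explicitly [14]. To our knowledge, the existence of nonlinear solutions has remained unproved in both cases.

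### 1.2. Main results

With $\xi=x/t$, we look for a bounded function $F(\xi,v)\ge0$ and a locally Lipschitz function $\phi(\xi)$ such that
$$(v-\xi)\partial_\xi F-\phi'\partial_vF=0\ \text{ in }\mathcal D'(\mathbb R^2),\qquad \int F\,dv=n(\phi)\ \text{ a.e.},\qquad F(\xi,\cdot)\xrightarrow[\xi\to\pm\infty]{}f_\pm\ \text{ in }\mathcal D'(\mathbb R). \tag{1.2}$$
Then $F(x/t,v)$ is a global weak solution of (1.1) with Riemann data. For $\operatorname{Im}z>0$, we set
$$G_\pm(z)=\int\frac{f_\pm(v)}{z-v}\,dv,\qquad D_\pm(z)=n'(\phi_\pm)+G_\pm'(z),\qquad n(\phi_\pm)=\int f_\pm\,dv .$$
We call $D_\pm$ the dispersion function of $f_\pm$. The state $f_-$ is *Penrose stable* if $D_-$ has no zero in the closed upper half-plane.

**Theorem 1.1.** *Let $f_-\ge0$ be a Penrose stable Schwartz function. There exists $\eta_*>0$, and for each $k\ge2$ there exist $N,\varepsilon_*,C>0$, with the following property. If $f_+\ge0$ is a Schwartz function and*
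$$\varepsilon:=\max_{j\le N}\ \sup_v\ \langle v\rangle^N|\partial_v^j(f_+-f_-)|\le\varepsilon_*,$$
*then (1.2) has exactly one solution with $\|\langle\xi\rangle^2\phi'\|_{H^2}\le\eta_*$. It satisfies*
$$\Big\|\langle\xi\rangle^2\Big(\phi'+\frac1\pi\operatorname{Im}\frac{G_+-G_-}{D_-}\Big)\Big\|_{H^k}\le C\varepsilon^{4/3}. \tag{1.3}$$
*The dispersion function of $F(\xi,\cdot)$ has no zero in the open upper half-plane, and it vanishes at the real point $z=\xi$ whenever $\phi'(\xi)\ne0$.*

**Theorem 1.2.** *Let $n(\phi)=e^\phi$ and $f_+=0$. Let $f_-\ge0$ be bounded, with $0<\int(1+e^{8v})f_-\,dv<\infty$. Then (1.2) has a solution with $F=0$ for $v<\xi$ and $-1\le\phi'\le0$. Moreover, for some $C_0>0$,*
$$\phi'(\xi)=-1+O(e^{-\xi/8}),\qquad \int F(\xi,v)\,dv=\big(C_0+O(e^{-\xi/8})\big)e^{-\xi}\qquad\text{as }\xi\to+\infty .$$

**Remark 1.3.** (i) Every Maxwellian is Penrose stable, so Theorem 1.1 covers small jumps of density, drift and temperature. (ii) It is a kinetic counterpart of Lax's theorem [16], but no shock appears, whatever the sign of the jump. (iii) The bound $\phi'=O(\varepsilon)$ fails if $D_-$ has a zero in the open half-plane; see Remark 3.1. (iv) We do not claim uniqueness in Theorem 1.2, nor convergence of the Vlasov–Poisson system to either solution.

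The closest rigorous results that we know concern simple waves. Teshukov [17, 18] constructed simple waves of Benney's equations adjacent to a given shear flow, and Khe and Chesnokov [15] studied the characteristics and traveling waves of (1.1). The simple wave theorems prescribe the state on one side only. Joining two prescribed states requires waves of the whole continuous spectrum, which resonate with the particles of velocity $v=\xi$. For fluid ions, the quasineutral limit near smooth expanding waves is treated in [20].

When $n(\phi)=\phi$, the Cauchy transform of $f$ yields Riemann invariants, and simple waves are described by Loewner chains and Schwarz–Christoffel maps [7, 21]. We also work with the Cauchy transform, but we do not need integrability. We remove a factor of Schwarz–Christoffel type from the dispersion function and take the argument of what remains as the unknown. The resulting system has no loss of derivatives.

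### 1.3. Outline of the paper

Section 2 fixes the notation. In Section 3 we turn (1.2) into a fixed point problem, solve it in Proposition 3.5, and deduce Theorem 1.1. Section 4 proves the three estimates on which that proposition rests. Section 5, which is independent of the others, proves Theorem 1.2.

## 2. Notations

### 2.1. General notations

We fix an integer $K\ge2$ and set $\delta=1/(2K+6)$. In Sections 2–4, implicit constants depend only on $n$, $f_-$ and $K$. We take $N$ so large that the finitely many seminorms of $f_+-f_-$ used below are $O(\varepsilon)$. We write
$$G_\Delta=G_+-G_-,\qquad c_-=n'(\phi_-),\qquad \lambda(\zeta)=\log(1+1/|\zeta|).$$
The function $\chi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

Let $\mathcal H$ be the Hardy space of exponent $2$ on the upper half-plane $\mathbb C_+$. We identify its elements with their boundary values. The map
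$$\mathcal Cg(\zeta)=\frac1\pi\int\frac{g(u)}{u-\zeta}\,du$$
is a bijection from real $L^2(\mathbb R)$ onto $\mathcal H$, and $\operatorname{Im}\mathcal Cg=g$ on $\mathbb R$. By M. Riesz's theorem, it is bounded on $L^p(\mathbb R)$ for $1<p<\infty$, also for Hilbert space valued functions. We have
$$\zeta\,\mathcal Cg=\mathcal C(ug)-Ig,\qquad Ig:=\frac1\pi\int g\,du. \tag{2.1}$$
In particular, $G_\pm^{(j)}=O(\langle z\rangle^{-1-j})$ on $\overline{\mathbb C_+}$, and $\operatorname{Im}G_\pm^{(j)}=-\pi f_\pm^{(j)}$ on $\mathbb R$.

The Smirnov class $N^+$ is an algebra. It contains $\mathcal H$, the bounded holomorphic functions, and the functions with positive real part together with their reciprocals. *Smirnov's theorem* states that an element of $N^+$ with boundary values in $L^2$ belongs to $\mathcal H$, and that one with bounded boundary values obeys the same bound in $\mathbb C_+$ [6, Ch. II].

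### 2.2. Function spaces

We will use a parameter $s\in\mathbb R$ in place of $\xi$, and set $u=v-s$, $\zeta=z-s$. The symbol $\partial$ denotes the derivative in $s$ at fixed $u$ or $\zeta$, while $\partial_s$ is taken at fixed $v$ or $z$. On functions of $(s,u)$, the operators $\mathcal C$ and $I$ act in $u$.

With $\omega(u)=|u|^\delta+|u|^{5/2}$ and $1\le k\le K$, we define
$$\|g\|_{X^k}=\|\langle s\rangle^2g\|_{H^k},\qquad |||\Theta|||_k=\max_{j\le k}\ \sup\ \langle v\rangle^7|\partial^j\Theta|,$$
$$\|S\|_{Z^k}^2=\int\omega(u)^2\|\langle v\rangle^3S(\cdot,u)\|_{H^k}^2\frac{du}{|u|},\qquad \|\psi\|_{E^k}=\|\psi\|_{Z^k}+\sup_{u\ne0}\ \omega(u)\|\langle v\rangle^3\psi(\cdot,u)\|_{H^k}.$$
Elements of these spaces are real valued. From $\langle s\rangle\lesssim\langle u\rangle\langle v\rangle$, $\langle u\rangle\lesssim\langle s\rangle\langle v\rangle$ and the Cauchy–Schwarz inequality, we get
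$$\|I\psi\|_{X^k}\lesssim\|\psi\|_{Z^k},\qquad \|g(s)\Theta\|_{Z^k}\lesssim\|g\|_{X^k}|||\Theta|||_k. \tag{2.2}$$
If $\psi\in Z^k$, then $\psi$ and $u\psi$ belong to $H^k_s(L^2_u)$.

## 3. Reduction to a fixed point problem

### 3.1. Analysis of the resonant structure

Let $(F,\phi)$ solve (1.2), and set $G(\xi,z)=\int F(\xi,v)(z-v)^{-1}dv$. Testing the equation against $(z-v)^{-1}$ gives
$$(z-\xi)\partial_\xi G-\phi'\partial_zG=(n(\phi))'. \tag{3.1}$$

**Remark 3.1.** Suppose that $D_-(z_0)=0$ with $z_0\in\mathbb C_+$, that $\phi(-\infty)=\phi_-$, and that $m=\|\phi'\|_{L^1}$ is small. The solution of $dz/d\xi=-\phi'/(z-\xi)$ with $z(-\infty)=z_0$ ends at a point $z_1=z_0+O(m)$. Along it, (3.1) reads $dG=-n'(\phi)\,dz$. Hence $G_\Delta(z_1)=-D_-(z_0)(z_1-z_0)+O(m^2)=O(m^2)$. If $|G_\Delta(z_0)|\gtrsim\varepsilon$, this forces $m\gtrsim\varepsilon^{1/2}$.

We first straighten an invariant curve $v=\xi+w(\xi)$ of the characteristic field.

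**Lemma 3.2.** *If $\|\phi'\|_{X^2}$ is small, there is $W\in X^2$ with $\|W\|_{X^2}\lesssim\|\phi'\|_{X^2}$ such that*
$$\xi=s-W(s)\qquad\text{implies}\qquad \frac{d\phi}{ds}=-W(s). \tag{3.2}$$

*Proof.* For $w$ small in $X^2$, the energy estimate shows that the group generated by $w\partial_\xi$ has norm at most $e^{|t|/2}$ on $X^1$ and $X^2$. Thus $\|(1+w\partial_\xi)^{-1}\|\le2$ on both spaces. The map $w\mapsto-(1+w\partial_\xi)^{-1}\phi'$ preserves the ball of radius $2\|\phi'\|_{X^2}$ and is a contraction there for the $X^1$ norm. Its fixed point satisfies $w(1+w')=-\phi'$. Set $s=\xi+w(\xi)$ and $W(s)=w(\xi)$. ∎

In the variable $s$, with $c(s)=n'(\phi)$, the equations become $LF=0$ and $LG=-cW$, where
$$L=(\zeta+W)\partial_s+W\partial_z=(\zeta+W)\partial-\zeta\partial_\zeta .$$
On the real axis we read $u,v$ for $\zeta,z$. Since $\partial L=L\partial+W'\partial$, the function $P=c+\partial G$ satisfies
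$$LP+W'P=c'\zeta. \tag{3.3}$$
It is related to the dispersion function by
$$c+\partial_zG=\Big(1+\frac W\zeta\Big)P=\frac{z-\xi}{z-s}\,P. \tag{3.4}$$

Two formal observations guide the construction. First, $W'$ is real, so it drops out of the equation for $\arg P$. Second, the left side of (3.4) is $c+O(z^{-2})$, so that $W=I(\arg P)$. Thus $W$ is recovered from a transported quantity by integration, rather than by differentiation.

### 3.2. Study of the linear equation

Let $\|W\|_{X^K},\|b\|_{X^K}\le\eta$ with $\eta$ small, and set $\mathcal T=L-b(s)$. We write $L_0$ for $L$ when $W=0$. In the half-planes $u=\pm e^r$, we have $L=-d/dr$ along the characteristics
$$\frac{dv}{dr}=-W(s),\qquad \frac{ds}{dr}=-(W(s)+u).$$
For $|u|\ge1$ we have $|ds/du|\ge1/2$. Therefore, along any characteristic,
$$\int_r^\infty\langle s\rangle^{-2}dr'\lesssim\lambda(u),\qquad \int_{-\infty}^\infty\langle s\rangle^{-2}|u|\,dr\lesssim1. \tag{3.5}$$
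As $u\to\pm\infty$, we have $s\to\mp\infty$, and $v$ tends to a finite limit $\ell$. We define $\mathcal T^{-1}$ by integrating along characteristics:
$$\mathcal T^{-1}S\,(r)=\int_r^\infty\exp\Big(\int_r^{r'}b\Big)S(r')\,dr'.$$

**Lemma 3.3.**

*(a) The operator $\mathcal T^{-1}$ is bounded on $L^2(\mathbb R^2)$, and from $Z^k$ to $E^k$ for $1\le k\le K$. The same bounds hold for the norms restricted to $|u|\ge\sigma$, uniformly in $\sigma$.*

*(b) A function in $L^2(\mathbb R^2)$ is integrable at $r=+\infty$ along almost every characteristic. Consequently, if $q\in L^2$ solves $\mathcal Tq=S$ for $u\neq0$, and either $S\in L^2$ or $|S|\lesssim\langle s\rangle^{-2}$, then $q=\mathcal T^{-1}S$.*

*(c) If $S\in Z^1$ and $\psi=\mathcal T^{-1}S$, then*
$$\mathcal T\mathcal C\psi=\mathcal CS-(I\psi)'$$
*in $\mathbb C_+$, and on the real axis in the sense of distributions.*

*Proof.* In the coordinates $(v,r)$ we have $\mathcal T=-\partial_r+W(v-u)\partial_v-b(v-u)$. By the usual energy estimate, the propagator from $r'$ to $r$ has norm at most $e^{C\eta|r-r'|}$ on $L^2$ and on $\langle v\rangle^{-3}H^k$, for $k\le K$. For $r'\ge r$ we have $\omega(u)\le e^{-\delta(r'-r)}\omega(u')$. If $C\eta\le\delta/2$, Young's inequality in $r$ gives the $Z^k\to E^k$ bound. The $L^2$ bound follows in the same way with $|u|^{1/2}$ in place of $\omega$. The solution at $u$ only involves the source at $|u'|\ge|u|$, which completes (a).

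For (b), note that $ds\,du=e^r\,dv\,dr$, and that the flow from $0$ to $r>0$ has Jacobian at least $e^{-C\eta r}$. Hence $\int_0^\infty|q|^2e^{r/2}dr<\infty$ along almost every characteristic, which proves the first claim. Under the assumptions of the second claim, $q$ has a limit at $r=+\infty$ along almost every characteristic. This limit must be zero.

For (c), an integration by parts shows that $\mathcal C$ commutes with $u\partial_u$. The boundary terms vanish by the $E^1$ bound. By (2.1), we also have $(\zeta+W)\mathcal C\partial\psi=\mathcal C((u+W)\partial\psi)-(I\psi)'$. ∎

The linearized problem involves the sources
$$S_{\rm lin}[W]=-c_-W(s)\operatorname{Im}\frac{D_-'}{D_-}(v),\qquad S_{\rm f}=-c_-(v-s)\chi'(s)\operatorname{Im}\frac{G_\Delta'}{D_-}(v),$$
and the operator
$$\mathcal LW=c_-W-IL_0^{-1}S_{\rm lin}[W].$$
We invert $\mathcal L$ by dividing by the dispersion function, as in the classical theory of van Kampen and Case [5, 19].

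**Lemma 3.4.** *The operator $\mathcal L$ is an isomorphism of $X^k$ for $1\le k\le K$, and*
$$W_{\rm lin}:=\mathcal L^{-1}IL_0^{-1}S_{\rm f}=\frac1\pi\operatorname{Im}\frac{G_\Delta}{D_-}.$$

*Proof.* Let $g\in X^1$, and let $\Phi\in\mathcal H$ have a Schwartz imaginary part on $\mathbb R$. Put $\psi=L_0^{-1}(g(s)\operatorname{Im}\Phi(v))$ and $\kappa=I\psi$. By Lemma 3.3(c),
$$(z-s)\,\partial_s\mathcal C\psi=g(s)\Phi(z)-\kappa'(s).$$
For fixed $z\in\mathbb C_+$, $\mathcal C\psi$ tends to zero as $s\to\pm\infty$, because $\psi\in H^1_s(L^2_u)$. Dividing by $z-s$ and integrating in $s$, we find $(\mathcal C\kappa)'=\Phi\,\mathcal Cg$.

The source $S_{\rm lin}[W]$ has this form, and $S_{\rm f}$ is a sum of two such terms. We obtain
$$(\mathcal C\mathcal LW)'=c_-\frac{(D_-\mathcal CW)'}{D_-},\qquad (\mathcal CIL_0^{-1}S_{\rm f})'=\frac{c_-}\pi\frac{G_\Delta'}{D_-}.$$
This gives the injectivity of $\mathcal L$ and the formula for $W_{\rm lin}$.

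Given $g\in X^k$, set $B(z)=\int_{i\infty}^zD_-'\,\mathcal Cg$. By (2.1), $|\mathcal Cg|\lesssim\langle z\rangle^{-1}\|g\|_{X^1}$. Since $D_-'=O(\langle z\rangle^{-3})$, it follows that $|B|\lesssim\langle z\rangle^{-3}\|g\|_{X^1}$ and $\|\langle s\rangle^2B\|_{H^k}\lesssim\|g\|_{X^k}$. The Penrose condition gives $\inf|D_-|>0$. Hence $W=c_-^{-1}(g-\operatorname{Im}(B/D_-))$ lies in $X^k$ and solves $\mathcal LW=g$. ∎

### 3.3. Fixed point formulation

We now treat $W$ as an unknown, with $\|W\|_{X^K}\le\eta$ and $\varepsilon\le\eta$. To impose both limits of the potential, we set
$$\mu=\phi_+-\phi_-+\int_{\mathbb R}W,\qquad \tilde\phi(s)=\phi_--\int_{-\infty}^sW+\mu\chi(s),\qquad c=n'(\tilde\phi),\qquad b=\frac{c'W}c .$$
We will see that $\mu=0$ at the fixed point. Note that
$$\|c-c_-\|_{L^\infty}+\|c'\|_{X^K}\lesssim\eta,\qquad \|b\|_{X^K}\lesssim\eta^2 .$$

The reference profile is
$$G_*=G_-+\chi(s)G_\Delta,\qquad D_*=c+\partial_zG_*,\qquad Y_*=\log(D_*/c).$$
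Since $D_*=D_-+O(\eta)$ does not vanish, we may choose the branch for which $Y_*=O(\langle z\rangle^{-2})$.

We seek $P=D_*e^{q/c}$. Let $h(Y)=e^{-Y}-1+Y$ and $M(W,q)=M_0+M_1$, where
$$M_0=\frac{c'W\partial_zG_*-cW\partial_z^2G_*-(\zeta+W)c\chi'G_\Delta'}{D_*},\qquad M_1=c'\zeta\big[h(Y_*+q/c)-h(Y_*)\big].$$
For any function $\kappa(s)$, we claim that
$$\mathcal Tq=M(W,q)-\kappa'\quad\Longleftrightarrow\quad LP+\Big(W'+\frac{(\kappa-cW)'}c\Big)P=c'\zeta. \tag{3.6}$$
Indeed, write $P=ce^Y$. Since $Lc=(\zeta+W)c'$, the equation on the right is equivalent to $\mathcal T(cY)=c'\zeta h(Y)-\kappa'$. It remains to subtract the identity
$$\mathcal T(cY_*)=(\zeta+W)\Big(c'h(Y_*)+\frac{c\chi'G_\Delta'}{D_*}\Big)+\frac{cW\partial_z^2G_*}{D_*}-c'WY_*$$
and to use $Y_*-h(Y_*)=\partial_zG_*/D_*$.

Taking $q=\mathcal C\psi$, we are led to the system
$$\psi=\mathcal T^{-1}\operatorname{Im}M(W,\mathcal C\psi),\qquad I\psi=cW. \tag{3.7}$$
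For a large constant $A$, we solve it in
$$\mathcal B_\eta=\big\{(W,\psi):\ \|W\|_{X^K}\le\eta,\quad \|\psi\|_{E^K}\le A\eta,\quad |\mathcal C\psi|\le A\eta\,\lambda(\zeta)\ \text{ for }\zeta\in\mathbb C_+\big\}.$$
We always assume $A^3\eta\le1$ and $\eta$ small. Implicit constants do not depend on $A$. On $\mathcal B_\eta$ we then have
$$e^{|\mathcal C\psi|/c}\le(1+1/|\zeta|)^{1/4}. \tag{3.8}$$

**Proposition 3.5.** *There exist $A,\eta_0>0$ such that, for $A\varepsilon\le\eta\le\eta_0$, the system (3.7) has exactly one solution in $\mathcal B_\eta$. It satisfies $\|W-W_{\rm lin}\|_{X^K}\lesssim\eta^{4/3}$. Moreover, for each $W$ with $\|W\|_{X^K}\le\eta$, the first equation of (3.7) has a solution $\psi$ with $(W,\psi)\in\mathcal B_\eta$.*

The proof uses three estimates, which are established in Section 4.

**Lemma 3.6.** *For $(W,\psi)\in\mathcal B_\eta$, the function $M=M(W,\mathcal C\psi)$ belongs to $\mathcal H$ for each $s$, and $|M|\lesssim\eta\langle s\rangle^{-2}$. Moreover, at any point where $|q_1|,|q_2|\le c\lambda/4$,*
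$$|M(W,q_1)-M(W,q_2)|\lesssim\eta\langle s\rangle^{-1}|q_1-q_2|. \tag{3.9}$$

**Lemma 3.7.** *Let $R=\operatorname{Im}M(W,\mathcal C\psi)-S_{\rm lin}[W]-S_{\rm f}$. On $\mathcal B_\eta$,*
$$\|R\|_{Z^K}\lesssim A\eta^2,\qquad \|R_1-R_2\|_{Z^1}\lesssim A\eta\big(\|W_1-W_2\|_{X^1}+\|\psi_1-\psi_2\|_{E^1}\big).$$

**Lemma 3.8.** *For functions $g(s)$ and $\Theta(v)$, and $1\le k\le K$,*
$$\|I(\mathcal T^{-1}-L_0^{-1})(g\Theta)\|_{X^k}\lesssim\eta^{1/3}\|g\|_{X^k}|||\Theta|||_{k+1}.$$

*Proof of Proposition 3.5.* The solutions of (3.7) are the fixed points of the map
$$\tilde\psi=\mathcal T^{-1}\operatorname{Im}M(W,\mathcal C\psi),\qquad \tilde W=W+\mathcal L^{-1}(I\tilde\psi-cW).$$

By (2.2) and Lemmas 3.3(a) and 3.7, $\|\tilde\psi\|_{E^K}\lesssim\eta$. In particular $|(I\tilde\psi)'|\lesssim\eta\langle s\rangle^{-2}$. Since $M\in\mathcal H$, Lemma 3.3(b,c) gives
$$\mathcal C\tilde\psi=\mathcal T^{-1}\big(M-(I\tilde\psi)'\big)$$
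on the real axis. Along a characteristic, $b=-\frac{d}{dr}\log c-c'u/c$, so the exponential factor in $\mathcal T^{-1}$ is bounded by (3.5). Using (3.5) again, we get $|\mathcal C\tilde\psi|\lesssim\eta\lambda(u)$.

The function $\log(1+i/\zeta)$ has positive real part in $\mathbb C_+$, and its modulus is comparable to $\lambda(\zeta)$. By Smirnov's theorem, the bound on $\mathcal C\tilde\psi$ extends to $\mathbb C_+$. Thus $\tilde\psi$ satisfies both conditions in $\mathcal B_\eta$ if $A$ is large.

Next, the definition of $\mathcal L$ gives
$$\mathcal L(\tilde W-W_{\rm lin})=(c_--c)W+I(\mathcal T^{-1}-L_0^{-1})(S_{\rm lin}[W]+S_{\rm f})+I\mathcal T^{-1}R .$$
By Lemmas 3.4, 3.7 and 3.8, $\|\tilde W-W_{\rm lin}\|_{X^K}\lesssim\eta^{4/3}$. Since $\|W_{\rm lin}\|_{X^K}\lesssim\varepsilon\le\eta/A$, the map preserves $\mathcal B_\eta$ when $A$ is large and $\eta_0$ is small.

Now take two points of $\mathcal B_\eta$, and denote differences by $\Delta$. Then
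$$\Delta\tilde\psi=\mathcal T_1^{-1}\big(S_{\rm lin}[\Delta W]+R'\big),\qquad R'=\Delta R-\Delta W\,\partial\tilde\psi_2+\Delta b\,\tilde\psi_2,$$
$$\mathcal L\Delta\tilde W=\Delta\big((c_--c)W\big)+I(\mathcal T_1^{-1}-L_0^{-1})S_{\rm lin}[\Delta W]+I\mathcal T_1^{-1}R' .$$
Since $K\ge2$, we have $\|R'\|_{Z^1}\lesssim A\eta(\|\Delta W\|_{X^1}+\|\Delta\psi\|_{E^1})$. Therefore
$$\|\Delta\tilde\psi\|_{E^1}\lesssim\|\Delta W\|_{X^1}+A\eta\|\Delta\psi\|_{E^1},\qquad \|\Delta\tilde W\|_{X^1}\lesssim\eta^{1/3}\big(\|\Delta W\|_{X^1}+\|\Delta\psi\|_{E^1}\big).$$
The map is thus a contraction for the distance $\|\Delta W\|_{X^1}+\eta^{1/6}\|\Delta\psi\|_{E^1}$. The set $\mathcal B_\eta$ is complete for this distance, by lower semicontinuity of the higher norms. The first inequality with $\Delta W=0$ gives the last assertion. ∎

### 3.4. Proof of Theorem 1.1

#### 3.4.1. Existence

Take $K=k+1$ and $\eta=A\varepsilon$, and let $(W,\psi)$ be given by Proposition 3.5. Put $q=\mathcal C\psi$ and $P=D_*e^{q/c}$. By Lemma 3.3(c) and (3.6), $P$ solves (3.3) in $\mathbb C_+$. It has no zero there, and $|P|\lesssim1+|\zeta|^{-1/4}$ by (3.8). As $s\to\pm\infty$, it tends to $D_\pm(z)$ uniformly on bounded subsets of $\mathbb C_+$.

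Define
$$D=\Big(1+\frac W\zeta\Big)P,\qquad G(s,z)=G_-(z)-\int_{-\infty}^s\frac{W(s')P(s',z)}{z-s'}\,ds'.$$
Equation (3.3) is equivalent to $\partial_sD+\partial_z(WP/\zeta)=c'$. Hence $c+\partial_zG-D$ is independent of $s$, and it vanishes at $s=-\infty$. It follows that
$$c+\partial_zG=D,\qquad LG=-cW. \tag{3.10}$$

*The right state.* By dominated convergence, for $s\le+\infty$,
$$\lim_{y\to\infty}iy\,G(s,iy)=n(\phi_-)-\int_{-\infty}^scW. \tag{3.11}$$
By (3.10), $G(+\infty,\cdot)$ has derivative $G_+'$. By (3.11), it vanishes at $i\infty$, so it equals $G_+$. Then (3.11) gives $n(\phi_+)-n(\phi_-)=-\int cW$. On the other hand,
$$n(\phi_+)-n(\phi_-)=\int c\,\tilde\phi'=-\int cW+\mu\int c\chi'.$$
Therefore $\mu=0$, and the right side of (3.11) is $n(\tilde\phi(s))$.

*The distribution function.* Fix $s$. For $|\zeta|\ge1$ we have $P=c+q+O(|\zeta|^{-2})$. By (2.1) and $I\psi=cW$,
$$\zeta\partial_zG=\zeta(P-c)+WP=\mathcal C(u\psi)+O\big(\min(|\zeta|^{-1/4},|\zeta|^{-1})\big).$$
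Thus $\zeta\partial_zG\in\mathcal H$. Since $G(\zeta)=-\int_1^\infty(\zeta\partial_zG)(t\zeta)\,dt/t$, Minkowski's inequality gives $G\in\mathcal H$. Consequently,
$$G(s,z)=\int\frac{F(s,v)}{z-v}\,dv,\qquad F:=-\frac1\pi\operatorname{Im}G\big|_{\mathbb R}.$$

Away from $\zeta=0$, the derivatives of $G$ are locally bounded up to the real axis. So $F$ is locally Lipschitz for $u\neq0$, and $LF=0$ there by (3.10). Also, $G\to G_\pm$ uniformly on bounded sets as $s\to\pm\infty$, because $\partial_zG\to G_\pm'$ uniformly there. Hence $F(s,\cdot)\to f_\pm$ locally uniformly, and
$$F=f_\mp(\ell)\qquad\text{for }\pm u>0. \tag{3.12}$$
In particular, $F$ is bounded and nonnegative. Taking real parts in (3.11) and using monotone convergence, we get $\int F\,dv=n(\tilde\phi(s))$.

*Return to the variable $\xi$.* The map $s\mapsto\xi=s-W(s)$ is a $C^1$ diffeomorphism. Set $\phi(\xi)=\tilde\phi(s)$. Then (3.10) becomes (3.1). Letting $\operatorname{Im}z\to0$ and taking imaginary parts, we obtain (1.2).

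Since $\phi'(\xi)=-W(s)/(1-W'(s))$, we have $\|\phi'+W\|_{X^k}\lesssim\|W\|_{X^{k+1}}^2$. Together with Proposition 3.5, this proves (1.3). The assertions on the dispersion function follow from $D=(z-\xi)P/(z-s)$, since $s\ne\xi$ exactly when $\phi'(\xi)\neq0$.

#### 3.4.2. Uniqueness

Take $K=2$ and $\eta=\eta_0$. Let $(F,\phi)$ solve (1.2) with $\|\phi'\|_{X^2}\le\eta_*$, where $\eta_*$ is so small that Lemma 3.2 gives $\|W\|_{X^2}\le\eta$. We show that $W$ is the first component of the fixed point.

*Step 1: the function $P$ of the given solution.* Since $\phi'\in C^1$, $F$ is constant along almost every characteristic. In each half-plane $\pm u>0$ it is therefore a function of $\ell$. Because $W\in L^1$, the map $v\mapsto\ell(s,v)$ tends to the identity in $C^1_{\rm loc}$ as $s\to\pm\infty$. The limits in (1.2) then give (3.12).

Let $f_*=f_-+\chi(f_+-f_-)$. By (2.2), $Lf_*\in Z^2$, so $F-f_*=-L^{-1}Lf_*\in E^2$. It follows that $\phi(\pm\infty)=\phi_\pm$. Hence $\mu=0$ and $c=n'(\phi)$.

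The function $P=c+\partial G$ solves (3.3), and
$$P-D_*=\chi'G_\Delta-\pi\,\mathcal C\partial(F-f_*).$$
This difference belongs to $L^2(\mathbb R^2)$, and to $\mathcal H$ for each $s$. By (3.3) and (3.5), $P$ has a limit at $r=+\infty$ along almost every characteristic. By Lemma 3.3(b), this limit is $D_\mp(\ell)$.

*Step 2: comparison.* Let $\psi$ solve the first equation of (3.7) for this $W$, with $(W,\psi)\in\mathcal B_\eta$. Put $q=\mathcal C\psi$, $\kappa=I\psi$ and $\hat P=D_*e^{q/c}$. By (3.6), $\hat P$ solves (3.3) with $W'$ replaced by the real function $a=W'+(\kappa-cW)'/c$, and $|a|\lesssim A\eta\langle s\rangle^{-2}$. It has the same limits as $P$ along characteristics.

Set $J=\exp\int_r^\infty W'$ and $\hat J=\exp\int_r^\infty a$. By (3.5), $|\log J|+|\log\hat J|\lesssim A\eta\lambda(u)$. Integrating the two equations gives
$$JP=D_\mp(\ell)+\int_r^\infty Jc'u\,dr',\qquad \hat J\hat P=D_\mp(\ell)+\int_r^\infty\hat Jc'u\,dr'.$$
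Both integrals are $O(\eta)$, and their difference is $O(\eta\min(1,1/|u|))$. Since $|D_\pm|\gtrsim1$, the ratio $Q=P/\hat P$ satisfies, on the real axis,
$$|\arg Q|\lesssim\eta\min(1,1/|u|),\qquad |\log Q|\lesssim A\eta\lambda(u). \tag{3.13}$$

For almost every $s$, we have $Q\in N^+$, because $1/\hat P=O(1+|\zeta|^{-1/4})$. By (3.13) and Smirnov's theorem, $Q-1\in\mathcal H$. So $Q$ is the Poisson integral of its boundary values, and $\operatorname{Re}Q>0$ in $\mathbb C_+$. Then $\log Q$ has bounded imaginary part and lies in $N^+$. By (3.13), it lies in $\mathcal H$. In other words,
$$P=D_*e^{q^\sharp/c},\qquad q^\sharp=q+\mathcal Cd,\qquad d=c\arg Q .$$

*Step 3: conclusion.* By (3.6), $\mathcal Tq^\sharp=M(W,q^\sharp)-(cW)'$. Subtracting the equation for $q$ and taking imaginary parts, we find
$$\mathcal Td=\operatorname{Im}\big[M(W,q^\sharp)-M(W,q)\big].$$
By (3.9) and (3.13), the right side is $O(\langle s\rangle^{-1}\lambda(u))$, so it belongs to $L^2(\mathbb R^2)$. Since $d\to0$ along characteristics, Lemma 3.3(a) gives $d\in L^2$ and
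$$\|d\|_{L^2}\lesssim\eta\|\mathcal Cd\|_{L^2}\lesssim\eta\|d\|_{L^2}.$$
After decreasing $\eta_0$ if necessary, we get $d=0$. Hence $q^\sharp=q$ and $\kappa'=(cW)'$, so that $\kappa=cW$. The pair $(W,\psi)$ is therefore the unique solution of (3.7) in $\mathcal B_\eta$. Finally, $W$ determines $\phi$ by (3.2) and $F$ by (3.12). ∎

## 4. Quantitative analysis

### 4.1. Proof of Lemma 3.6

The formula for $M_0$ gives $|M_0|\lesssim\eta\langle s\rangle^{-2}\langle z\rangle^{-1}$. For $M_1$ we use $|h'(Y)|\le|Y|e^{|Y|}$. If $|q|\le c\lambda/4$, then
$$|h'(Y_*+q/c)|\lesssim\big(\langle z\rangle^{-2}+\lambda(\zeta)\big)(1+1/|\zeta|)^{1/4}.$$
Since $|\zeta|\le|z|+|s|$, this implies $|\zeta h'|\lesssim\langle s\rangle$. Together with $|c'|\lesssim\eta\langle s\rangle^{-2}$, we obtain (3.9). In particular $|M_1|\lesssim|q|$, so $M\in\mathcal H$.

The same bound on $h'$ gives $|\zeta\lambda h'|\lesssim1$. Hence $|M_1|\lesssim A\eta^2\langle s\rangle^{-2}$ on $\mathcal B_\eta$. ∎

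### 4.2. Proof of Lemma 3.7

#### 4.2.1. The reference terms

Set
$$\Phi_1=\frac{c\,\partial_z^2G_*}{D_*},\qquad \Phi_2=\frac{\partial_zG_*}{D_*},\qquad \Phi_3=\frac{c\,G_\Delta'}{D_*}.$$
These functions and $Y_*$ depend smoothly on $c$, $\chi$ and the derivatives of $G_\pm$. For large $|v|$, they would be real if these derivatives were real. Their imaginary parts therefore decay like the derivatives of $f_\pm$. Taking into account that $c-c_-=O(\eta)$ and $G_\Delta=O(\varepsilon)$, we get
$$|||\operatorname{Im}Y_*|||_K+|||\operatorname{Im}\Phi_2|||_K\lesssim1,\qquad |||\operatorname{Im}\Phi_3|||_K\lesssim\eta,$$
$$\Big|\Big|\Big|\operatorname{Im}\Big(\Phi_1-\frac{c_-D_-'}{D_-}\Big)\Big|\Big|\Big|_K\lesssim\eta,\qquad \Big|\Big|\Big|\langle v\rangle\operatorname{Im}\Big(\Phi_3-\frac{c_-G_\Delta'}{D_-}\Big)\Big|\Big|\Big|_K\lesssim\eta^2 .$$
We also have $|\partial^jY_*|\lesssim\langle v\rangle^{-2}$ for $j\le K$.

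These quantities depend on $W$ only through $c$, and
$$\|\Delta c\|_{L^\infty}+\|\Delta c'\|_{X^1}\lesssim\|\Delta W\|_{X^1}.$$
Their differences thus satisfy the corresponding bounds with one derivative, with constant $O(\|\Delta W\|_{X^1})$, or $O(\eta\|\Delta W\|_{X^1})$ for $\Phi_3$. Since
$$\operatorname{Im}M_0=-W\operatorname{Im}\Phi_1+c'W\operatorname{Im}\Phi_2-(u+W)\chi'\operatorname{Im}\Phi_3,$$
estimate (2.2) proves both bounds of the lemma for $\operatorname{Im}M_0-S_{\rm lin}[W]-S_{\rm f}$.

#### 4.2.2. Control on the Cauchy transform

For $k\in\{1,K\}$, define
$$\varrho_k[\psi](u)=\|\langle s\rangle\,\mathcal C\psi(\cdot,u)\|_{H^k}+\|\mathcal C(u\psi)(\cdot,u)\|_{H^k}.$$
We have
$$\|\langle s\rangle\psi(\cdot,u)\|_{H^k}+\|u\psi(\cdot,u)\|_{H^k}\lesssim\min(|u|^{-\delta},|u|^{-3/2})\,\|\psi\|_{E^k}.$$
Since $(2K+4)\delta<1$, Riesz's theorem yields
$$\|\varrho_k[\psi]\|_{L^p}\lesssim\|\psi\|_{E^k},\qquad 2\le p\le2K+4. \tag{4.1}$$

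Write $\varrho=\varrho_K[\psi]$, $y=\mathcal C\psi/c$ and $m(u)=\min(1,|u|)$. For $|u|\ge1$ we use $|u|\lesssim\langle s\rangle\langle v\rangle$ and the identity $u\,\mathcal C\psi=\mathcal C(u\psi)-I\psi$. For $|u|\le1$ we simply keep the factor $u$. This gives, at fixed $u$,
$$\|c'uY_*\|_{H^K}\lesssim\eta\,m,\qquad \|c'uy\|_{H^K}\lesssim\eta\,m\,(\|\psi\|_{E^K}+\varrho). \tag{4.2}$$

Call a smooth function $\Gamma(Y,y)$ *admissible* if each of its derivatives is $O(e^{|y|})$ for bounded $Y$. By (3.8), the chain rule and $H^1\subset L^\infty$, multiplication by $\Gamma(Y_*,y)(\cdot,u)$ on $H^k$, $1\le k\le K$, has norm
$$\lesssim m^{-1/4}(1+\varrho)^K. \tag{4.3}$$

#### 4.2.3. The nonlinear term

With $Y_t=Y_*+ty$, we have
$$\operatorname{Im}M_1=c'u\int_0^1\big[\operatorname{Im}y\,\operatorname{Re}h'(Y_t)+\operatorname{Re}y\;e^{-\operatorname{Re}Y_t}\sin(\operatorname{Im}Y_t)\big]dt .$$
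Since $h'(0)=0$, this is a finite sum of terms
$$\text{(I)}\ \ c'u\,Y_*^\natural\,\Gamma\,\frac\psi c,\qquad \text{(II)}\ \ c'u\,y^\natural\,\Gamma\,\frac\psi c,\qquad \text{(III)}\ \ c'u\,y^\natural\,\Gamma\,\operatorname{Im}Y_*,$$
where $\natural$ denotes a real or imaginary part and $\Gamma$ is admissible.

By (4.2) and (4.3), the terms (I) and (II) satisfy
$$\|\langle v\rangle^3(\cdots)\|_{H^K}\lesssim\eta\,m^{3/4}(1+\varrho^{K+1})\,\|\langle v\rangle^3\psi\|_{H^K}.$$
We estimate the contribution of $1$ by $\|\psi\|_{Z^K}$. For that of $\varrho^{K+1}$, we use the supremum in the $E^K$ norm, the inequality $m^{3/2}\le|u|$, and (4.1). The $Z^K$ norm of these terms is then $\lesssim\eta\|\psi\|_{E^K}$.

For (III), we use $\omega(u)|u|^{1/2}m^{-1/4}\lesssim\langle s\rangle^3\langle v\rangle^3$. The powers of $\langle v\rangle$ are absorbed by $\operatorname{Im}Y_*$, two powers of $\langle s\rangle$ by $c'$, and one by $y$. Thus
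$$\|(\mathrm{III})\|_{Z^K}\lesssim\eta\,\|\varrho(1+\varrho)^K\|_{L^2}\lesssim\eta\|\psi\|_{E^K}.$$
Altogether, $\|\operatorname{Im}M_1\|_{Z^K}\lesssim A\eta^2$.

For the difference estimate, let $\varrho=\varrho_K[\psi_1]+\varrho_K[\psi_2]$. We replace one factor at a time by its difference, and measure that factor in $H^1$. We have
$$\|\langle s\rangle\Delta y\|_{H^1}\lesssim\varrho_1[\Delta\psi]+\varrho\|\Delta W\|_{X^1}.$$
Likewise, the differences of the two quantities in (4.2) are bounded in $H^1$ by
$$m\Big((1+\varrho)\|\Delta W\|_{X^1}+\eta\|\Delta\psi\|_{E^1}+\eta\varrho_1[\Delta\psi]\Big).$$
Finally, $\Delta\Gamma=(\Delta Y_*,\Delta y)\cdot\int_0^1\nabla\Gamma\,dt$, where the integral is taken along the segment between the two arguments. It again satisfies (4.3).

Each resulting term contains at most $K+2$ factors $\varrho$ or $\varrho_1[\Delta\psi]$, so (4.1) and Hölder's inequality apply as before. Each of (I)–(III) contains two small factors, namely $c'$ and one of $\psi$, $y$. At least one of them remains after taking the difference. Hence
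$$\|\Delta\operatorname{Im}M_1\|_{Z^1}\lesssim A\eta\big(\|\Delta W\|_{X^1}+\|\Delta\psi\|_{E^1}\big).$$
This completes the proof. ∎

### 4.3. Proof of Lemma 3.8

Changing the characteristics costs one derivative. As in [12], we recover it from the transport operator itself; here an integration by parts suffices.

Normalize $\|g\|_{X^k}=|||\Theta|||_{k+1}=1$. Let
$$\psi_0=L_0^{-1}(g\Theta)=\Theta(v)\int_r^\infty g(v-u')\,dr',\qquad u'=\pm e^{r'}.$$
Integrating by parts in $u'$, we find
$$\partial\psi_0=\frac{g\Theta}u-L_0^{-1}\Big(\frac{g\Theta}u\Big)+L_0^{-1}(g\Theta').$$
By Lemma 3.3(a), the $Z^k$ norm of $\partial\psi_0$ on $|u|\ge\sigma$ is $O(\sigma^{-1})$ for $\sigma\le1$.

The difference $d=\mathcal T^{-1}(g\Theta)-\psi_0$ equals $\mathcal T^{-1}(b\psi_0-W\partial\psi_0)$. Its $Z^k$ norm on $|u|\ge\sigma$ is therefore $O(\eta/\sigma)$. On $|u|\le\sigma$, we estimate its two terms separately in $E^k$, which gives $\|d(\cdot,u)\|_{X^k}\lesssim|u|^{-\delta}$. By (2.2),
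$$\|Id\|_{X^k}\lesssim\eta/\sigma+\sigma^{1-\delta}.$$
We conclude by choosing $\sigma=\eta^{1/2}$. ∎

## 5. Expansion into vacuum

In this section we prove Theorem 1.2. The equation is invariant under $(F,\phi)\mapsto(\alpha F,\phi+\log\alpha)$, so we may assume $\int f_-=1$. Let $f^j$ be the function $(f_-+e^{-j^2})\mathbf 1_{[-j,j]}$, normalized to have mass one. These functions are uniformly bounded, converge to $f_-$ in $L^1$, and satisfy $\sup_j\int e^{8v}f^j<\infty$. Constants $C$ below are independent of $j$.

**Step 1: a simple wave for $f^j$.** As in [10], we use the potential drop $\tau=-\phi$ as the parameter. Let $V(\tau,a)$ be the velocity of the ions whose initial velocity is $a\in[-j,j]$. Set
$$U=V-\xi(\tau),\qquad m_p(\tau)=\int f^j(a)\,\partial_aV\,U^{-p}\,da .$$
We solve the ordinary differential equation
$$\partial_\tau V=\frac1U,\qquad \xi'=\frac{3m_4-m_2}{2m_3},\qquad V(0,a)=a,$$
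in $C^1([-j,j])\times\mathbb R$. Here $\xi(0)<-j$ is the unique value for which $m_2(0)=1$.

We have $\partial_aV=\exp(-\int_0^\tau U^{-2})\le1$. Differentiating the moments gives
$$m_0'=-m_2,\qquad m_2'=-3m_4+2\xi'm_3=-m_2 .$$
Hence $m_0=m_2=e^{-\tau}$. Since $p\mapsto m_p$ is log-convex, it follows that $m_2\le m_3\le m_4$. Let $g(\tau)=U(\tau,-j)=\min U$. Then $g\le1$ and $m_4\le m_2/g^2$, so that
$$1\le\xi'\le\tfrac12(3g^{-2}-1). \tag{5.1}$$

The interval $[V(\tau,-j),V(\tau,j)]$ has length $l\ge e^{-\tau}/\sup f^j$. Moreover,
$$1\ge m_2\ge\Big(\inf_{[-j,j]}f^j\Big)\Big(\frac1g-\frac1{g+l}\Big).$$
So $g$ is bounded below on bounded intervals of $\tau$, and the solution is global.

Let $\tau_j(\xi)$ be the inverse of $\xi(\tau)$, extended by zero for $\xi\le\xi(0)$. Define $F^j(\xi,V(\tau_j(\xi),a))=f^j(a)$, with $F^j=0$ elsewhere, and $\phi_j=-\tau_j$. This pair solves the two equations of (1.2), and $-1\le\phi_j'\le0$.

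**Step 2: uniform bounds.** If $a\ge\xi(\tau)+2$, then $U\ge2$ up to time $\tau$, and $\partial_aV\ge e^{-\tau/4}$. From $m_0=e^{-\tau}$ we get
$$e^{-3\tau_j(\xi)/4}\ge\int_{\xi+2}^\infty f^j .$$
Thus $\tau_j(\xi)\to0$ as $\xi\to-\infty$, uniformly in $j$. In particular, $\xi(1)\ge-C$ and $\tau_j(0)\le C$.

Since $\partial_\tau V\le1$ when $U\ge1$, we also have
$$V(\tau,a)\le\max(a,\xi(\tau)+1)+\tau. \tag{5.2}$$
As a function of $\xi$, the positive quantity $m_{-1}$ has derivative $-e^{-\tau_j}$. By (5.2), it is at most $C$ at $\xi=0$. Therefore
$$\xi\,e^{-\tau_j(\xi)}\le C\qquad\text{for }\xi>0, \tag{5.3}$$
and $\tau_j(\xi)\to\infty$ as $\xi\to+\infty$, uniformly in $j$.

**Step 3: the tail.** By (5.2), $U(1,a)\le\max(a,0)+C$. By (5.1), $\partial_\tau U\le-1/2$ whenever $U\ge2$. Let $\tau$ be large and set $a_*=\min(\tau/4,j)$. Then $U(\cdot,a_*)\le2$ on $[\tau/2+C,\tau]$. On this interval, the logarithmic derivative of $U(\cdot,a_*)-g$ is $-1/(Ug)\le-1/4$. Hence
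$$U(\tau,a_*)-g(\tau)\le Ce^{-\tau/8}.$$

The ions with $a>a_*$ contribute at most $\int_{\tau/4}^\infty f^j\le Ce^{-2\tau}$ to $m_0$. Consequently,
$$e^{-\tau}=m_2\ge\frac{e^{-\tau}-Ce^{-2\tau}}{U(\tau,a_*)^2}.$$
The last two inequalities give $g\ge1-Ce^{-\tau/8}$. By (5.1), $1\le\xi'\le1+Ce^{-\tau/8}$ for $\tau\ge C$. With (5.3), we obtain $\tau_j(\xi)\ge\xi-C$ and
$$0\le1+\phi_j'(\xi)\le Ce^{-\xi/8}\qquad\text{for }\xi\ge C. \tag{5.4}$$

**Step 4: passage to the limit.** Along a subsequence, $\phi_j\to\phi$ locally uniformly, while $\phi_j'\rightharpoonup\phi'$ and $F^j\rightharpoonup F$ weakly-$*$ in $L^\infty$.

For a smooth compactly supported $\vartheta(\xi,v)$ that vanishes near $v=\xi$, the equation gives
$$\frac d{d\xi}\int F^j\vartheta\,dv=\int F^j\Big(\partial_\xi\vartheta-\phi_j'\,\partial_v\frac{\vartheta}{v-\xi}\Big)dv. \tag{5.5}$$
These averages are therefore uniformly Lipschitz. For a general test function, cutting off the strip $|v-\xi|\le\sigma$ changes the average by $O(\sigma)$. So all such averages converge strongly, and we may pass to the limit in $\phi_j'F^j$.

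The functions $F^j$ vanish for $v<\xi$, and they are tight at $v=+\infty$ by (5.2) and $\partial_aV\le1$. Hence $\int F\,dv=e^\phi$.

For $\vartheta=\vartheta(v)$ and $\xi\le\min\operatorname{supp}\vartheta-1$, formula (5.5) gives
$$\Big|\int\big(F^j(\xi,\cdot)-f^j\big)\vartheta\,dv\Big|\le C_\vartheta\,\tau_j(\xi).$$
By Step 2, $F(\xi,\cdot)\to f_-$ as $\xi\to-\infty$. Finally, (5.4) holds for $\phi$, and integrating it gives $e^\phi=(C_0+O(e^{-\xi/8}))e^{-\xi}$ with $C_0>0$. In particular, $F(\xi,\cdot)\to0$ in $L^1$ as $\xi\to+\infty$. ∎
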